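\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\hsa}{\mathcal{A}^{\mathrm{hs};\varpi}}
\newcommand{\hsai}{\mathcal{A}^{\mathrm{hs};\infty}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[A short proof of pinning]{A short proof of pinning in half-space geometric last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

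\begin{document}

\begin{abstract}
Das, Dimitrov and Yang proved that the line ensemble of half-space geometric last passage percolation with a fixed boundary parameter $c\neq 1$ converges near the diagonal to the pinned half-space Airy line ensemble. For $c>1$ the top curve must first be removed, and it has a Brownian limit. We give a short proof of these results. A sweep of Bender--Knuth involutions turns the ensemble with parameter $c$ into the one with parameter $0$. Elementary estimates show that it moves each curve by $O((1-c)^{-1})$ if $c<1$ and, up to a shift of index, by $O(\log N)$ if $c>1$. The first bound also holds in the critical window, where the pinned ensemble is constructed, and this identifies the limit. No kernel asymptotics or tightness criterion for pinned curves is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{Section1}

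\subsection{Half-space geometric last passage percolation}\label{Section1.1}
Fix $q\in(0,1)$ and $c\in[0,q^{-1})$, and let $\Geom(a)$ be the law that gives mass $(1-a)a^k$ to $k\in\mathbb{Z}_{\geq0}$. Attach weights $w_{i,j}=w_{j,i}$ to the points of $\mathbb{N}^2$. They are independent for $i\leq j$, with law $\Geom(q^2)$ if $i<j$ and $\Geom(cq)$ if $i=j$.

For $1\leq k\leq\min(m,n)$, let $G_k(m,n)$ be the largest total weight of $k$ disjoint up-right lattice paths, the $i$-th of which runs from $(1,i)$ to $(m,n-k+i)$. For larger $k$ let it be the weight of the whole rectangle, and put $G_0=0$. The differences $\lambda_k(m,n)=G_k(m,n)-G_{k-1}(m,n)$ form a partition $\lambda(m,n)$. Given $N\in\mathbb{N}$, we abbreviate
\begin{equation}\label{Eq.Lambda}
\lambda^j=\lambda(N+j,N),\qquad j\in\mathbb{Z}_{\geq0},
\end{equation}
and interpolate each $j\mapsto\lambda_i^j$ linearly to a curve on $[0,\infty)$. These curves are the line ensemble of \emph{half-space geometric last passage percolation} (LPP).

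The model has a phase transition at $c=1$, found by Baik and Rains \cite{BR01a,BR01b} in the fluctuations of $G_1(N,N)$. Multi-point limits of the top curve were computed in \cite{SI04,BBNV18}, and for exponential weights in \cite{BBCS18}. For the whole ensemble near the diagonal, the picture is as follows.

\medskip\noindent\textbf{Critical regime.} Dimitrov and Yang \cite{DY25a} took $1-c$ proportional to $\varpi N^{-1/3}$, and constructed the \emph{half-space Airy line ensembles} $\hsa$, $\varpi\in\mathbb{R}$, as the resulting limits. The curves of $\hsa$ are strictly ordered, even at the origin. Dimitrov, Serio and Yang \cite{DSY26} then defined the \emph{pinned half-space Airy line ensemble} $\hsai$ by sending $\varpi\to\infty$. Its curves meet in pairs at the origin, as anticipated in \cite{BCD24,DS25}.

\medskip\noindent\textbf{Non-critical regimes.} Das, Dimitrov and Yang \cite{DDY26} proved that $\hsai$ is the limit for every fixed $c<1$. For fixed $c>1$ they proved that it is the limit of the curves of index at least two, while the top curve separates and becomes Brownian.

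\medskip
Our purpose is to give a short proof of the theorems of \cite{DDY26}.

\subsection{Main results}\label{Section1.2}
Line ensembles are random elements of $C(\mathbb{N}\times[0,\infty))$. All function spaces carry the topology of uniform convergence on compact sets, and $\Rightarrow$ denotes weak convergence.

\begin{definition}\label{Def.Scaling}
Put
\[
\sigma=\frac{q^{1/2}}{1-q},\qquad f=\frac{q^{1/3}}{2(1+q)^{2/3}},\qquad \alpha_q=\frac{1-q}{q^{1/3}(1+q)^{1/3}}.
\]
For $i\in\mathbb{N}$, $t\geq0$ and $\varpi\in\mathbb{R}\cup\{\infty\}$, define
\begin{align*}
\cL^{N,c}_i(t)&=\sigma^{-1}N^{-1/3}\left(\lambda_i^{tN^{2/3}}-\frac{2qN}{1-q}-\frac{qtN^{2/3}}{1-q}\right),\\
\cP^{\varpi}_i(t)&=(2f)^{-1/2}\hsa_i(ft)-2^{-1/2}f^{3/2}t^2.
\end{align*}
\end{definition}

All we need to know about the limiting ensembles is how they are constructed.

\begin{proposition}\label{Prop.Construction}\leavevmode
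\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 1.4 and its proof]{DY25a})} If $\varpi\in\mathbb{R}$ is fixed and $c_N=1-\varpi\alpha_qN^{-1/3}$, then $\cL^{N,c_N}\Rightarrow\cP^{\varpi}$ as $N\to\infty$.
\item[(ii)] \textup{(\cite[Theorem 1.13]{DSY26})} The ensemble $\hsai$ is the weak limit of $\hsa$ as $\varpi\to\infty$.
\end{enumerate}
\end{proposition}

\begin{remark}
Part (i) is proved in \cite{DY25a} for the Pfaffian Schur process, which has the law of \eqref{Eq.Lambda} by Proposition \ref{Prop.Schur}. By \cite[Theorem 1.16]{DSY26}, the limit in (ii) is Pfaffian at positive times with an explicit kernel. That is how \cite{DDY26} specifies $\hsai$, so the two descriptions refer to the same object. We never use the kernel.
\end{remark}

The following is the main theorem of \cite{DDY26}.

\begin{theorem}\label{Thm.Airy}
Fix $q\in(0,1)$ and let $N\to\infty$.
\begin{enumerate}
\item[(a)] For $c\in[0,1)$ we have $\cL^{N,c}\Rightarrow\cP^{\infty}$.
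\item[(b)] For $c\in(1,q^{-1})$ we have $\{\cL^{N,c}_{i+1}\}_{i\geq1}\Rightarrow\cP^{\infty}$.
\end{enumerate}
\end{theorem}

We also prove the companion theorem of \cite{DDY26}, on the curve that is discarded in (b).

\begin{definition}\label{Def.Top}
For $c\in(1,q^{-1})$, put
\[
\bar\kappa=\frac{(c-q)^2}{(1-qc)^2}-1,\qquad p=\frac{q}{c-q},\qquad h=\frac{qc}{1-qc}+\frac{q}{c-q},\qquad H(j)=hN+pj.
\]
\end{definition}

\begin{theorem}\label{Thm.Brownian}
Let $c\in(1,q^{-1})$ and let $B$ be a standard Brownian motion. As processes in $C([0,\bar\kappa))$,
\[
[p(1+p)N]^{-1/2}\big(\lambda_1^{tN}-H(tN)\big)\Rightarrow B_{\bar\kappa-t}.
\]
\end{theorem}

We deduce Theorem \ref{Thm.Airy} from a quantitative comparison with the model whose diagonal weights vanish. For partitions, $\mu\preceq\lambda$ means $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$.

\begin{theorem}\label{Thm.Coupling}
For each $N\in\mathbb{N}$ and $c\in[0,q^{-1})$ there are random partitions $\mu^j\preceq\lambda^j$, $j\in\mathbb{Z}_{\geq0}$, such that $(\mu^j)_{j\geq0}$ has the law of \eqref{Eq.Lambda} with boundary parameter $0$, and the following hold.
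\begin{enumerate}
\item[(a)] If $c\in[0,1)$ and $2k\leq N$, then
\[
\EE\bigg[\sup_{j\geq0}\sum_{i=1}^{2k}\big(\lambda_i^j-\mu_i^j\big)\bigg]\leq\frac{2k}{1-c}.
\]
\item[(b)] If $c\in(1,q^{-1})$ and $T\in(0,\bar\kappa)$, there is a constant $C=C(q,c,T)$ such that, for every $i\in\mathbb{N}$,
\[
\lim_{N\to\infty}\PP\Big(\max_{0\leq j\leq TN}\big(\mu_i^j-\lambda_{i+1}^j\big)>C\log N\Big)=0.
\]
\end{enumerate}
\end{theorem}

\subsection{Key ideas and paper outline}\label{Section1.3}
By Proposition \ref{Prop.Construction}, the pinned ensemble is obtained from LPP by sending first $N\to\infty$ and then $\varpi\to\infty$. Theorem \ref{Thm.Airy}(a) is thus an exchange of limits. Theorem \ref{Thm.Coupling}(a) justifies the exchange, since on the scale $N^{1/3}$ its bound is $O(1/\varpi)$ in the critical window and $o(1)$ for fixed $c<1$.

The coupling is built in Section \ref{Section2}. One can view $(\lambda^j)$ as a chain that starts from an exactly pinned partition, makes one step with parameter $c$, and then makes steps with parameter $q$. Bender--Knuth involutions carry the exceptional step past the others and leave behind a chain $(\mu^j)$ with $c=0$. The key observation is that
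\[
\sum_{i\leq k}(\lambda_i^j-\mu_i^j)\quad\text{is non-increasing in $j$, for every $k$.}
\]
A bound at the origin therefore holds at all times, and no modulus of continuity has to be estimated.

Section \ref{Section3}, which is not needed for $c<1$, proves Theorem \ref{Thm.Brownian}. It uses a formula for one exponential moment, in which a residue gives the Gaussian limit and the remaining integral is bounded trivially on a circle.

In Section \ref{Section4} we bound the gaps in Theorem \ref{Thm.Coupling} by moving boxes from one row of a partition to a lower row and comparing two Vandermonde products. Theorem \ref{Thm.Airy} then follows from the triangle inequality.

\subsection{Related works}\label{Section1.4}
The proof in \cite{DDY26} obtains finite-dimensional convergence by steepest descent for Pfaffian kernels in two scaling regimes. For tightness it develops a Gibbs property for interacting pairs of walks, a scaling limit for such pairs, monotone couplings, a general tightness criterion and, when $c>1$, an auxiliary ensemble. We use none of this, and no statement from \cite{DDY26}.

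Apart from textbook facts, our inputs are Propositions \ref{Prop.Construction} and \ref{Prop.Schur}. The proof in \cite{DDY26} rests on both as well, the former being the source of the existence of $\hsai$. Proposition \ref{Prop.Construction}(i) is a substantial theorem, with its own asymptotic analysis, and we do not reprove it. However, it concerns a fixed finite $\varpi$, for which no curves are pinned and none escapes, and we use no uniformity in $\varpi$. Part (ii) serves only to name the limit, because our argument shows anew that the limit exists; see Remark \ref{Rem.Rate}.

Several of our tools have a history. Trading the diagonal for an extra row, and the fact that the law of the even-indexed parts of $\lambda^0$ does not depend on $c$, go back to Baik and Rains \cite{BR01a}. The closest precedent for Theorem \ref{Thm.Coupling} is due to Huang and Yang \cite[Lemma 2.1]{HY26}. They give an interlacing coupling of the measures with parameters $c$ and $0$ at one fixed time, and deduce stochastic inequalities between $\hsa$ and $\hsai$. What we add is the monotonicity along a coupling of whole trajectories, and the bounds on the gaps. The involutions are those of \cite{BK72}, in the piecewise linear form of \cite{KB95}. Lemma \ref{Lem.Moment} is an instance of the difference operator method of \cite{BC14}, developed in half-space in \cite{Gho19,BBC20}. Treating the top curve as a free walk once the second curve is far below is an idea of \cite{DZ25}, also used in \cite{DDY26}.

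\section{Pfaffian Schur processes}\label{Section2}
This section recalls the law of $(\lambda^j)$ and constructs the partitions $\mu^j$.

\subsection{Definitions}\label{Section2.1}
For a partition $\lambda$, write $|\lambda|=\sum_i\lambda_i$ and $\alt(\lambda)=\sum_i(\lambda_{2i-1}-\lambda_{2i})$. We call $\lambda$ \emph{pinned} if $\alt(\lambda)=0$, and use the convention $0^0=1$.

Let $x=(x_1,\dots,x_N)$ and $V(x)=\prod_{a<b}(x_a-x_b)$. The Schur polynomial $s_\lambda(x)$ has non-negative coefficients and vanishes if $\lambda_{N+1}>0$. Otherwise, with $\ell_i=\lambda_i+N-i$ and $\mathbf{q}=(q,\dots,q)$,
\begin{equation}\label{Eq.Weyl}
s_\lambda(x)=\frac{\det[x_a^{\ell_i}]_{a,i=1}^N}{V(x)},\qquad s_\lambda(\mathbf{q})=q^{|\lambda|}\frac{\Delta(\lambda)}{\Delta(\emptyset)},\quad\text{where }\Delta(\lambda)=\prod_{1\leq a<b\leq N}(\ell_a-\ell_b).
\end{equation}
We also need the Pieri and Littlewood identities
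\begin{align}
\sum_{\lambda\succeq\mu}y^{|\lambda|-|\mu|}s_\lambda(x)&=s_\mu(x)\prod_{a}\frac1{1-yx_a},\label{Eq.Pieri}\\
\sum_{\lambda}y^{\alt(\lambda)}s_\lambda(x)&=\prod_a\frac1{1-yx_a}\prod_{a<b}\frac1{1-x_ax_b},\label{Eq.Littlewood}
\end{align}
valid for $y\geq 0$ and $x_a\in[0,1)$ with $yx_a<1$. For all of these facts see \cite[Sections I.3 and I.5]{Mac95}.

The RSK correspondence identifies $(\lambda^j)$ with a Pfaffian Schur process in the sense of \cite{BR05}. The form we use is the homogeneous case of \cite[Theorem 2.7]{DY25b}.

\begin{proposition}\label{Prop.Schur}
For every $M\geq0$ there is a constant $Z=Z(q,c,M,N)$ such that the partitions \eqref{Eq.Lambda} have the joint mass function
\begin{equation}\label{Eq.Schur}
\PP(\lambda^0,\dots,\lambda^M)=Z^{-1}\,{\bf1}\{\lambda^0\preceq\cdots\preceq\lambda^M\}\,c^{\alt(\lambda^0)}\,q^{|\lambda^M|-|\lambda^0|}\,s_{\lambda^M}(\mathbf{q}).
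\end{equation}
\end{proposition}

\subsection{Removing the boundary parameter}\label{Section2.2}
Given partitions $\eta$ and $\zeta$, the condition $\eta\preceq\nu\preceq\zeta$ says exactly that
\[
\max(\eta_i,\zeta_{i+1})\leq\nu_i\leq\min(\eta_{i-1},\zeta_i)\quad\text{for all }i\geq1,
\]
where $\eta_0=\infty$. The \emph{Bender--Knuth involution} $\mathsf{R}_{\eta,\zeta}$ acts on the set of such $\nu$ by reflecting each coordinate in its interval:
\begin{equation}\label{Eq.BK}
(\mathsf{R}_{\eta,\zeta}\,\nu)_i=\max(\eta_i,\zeta_{i+1})+\min(\eta_{i-1},\zeta_i)-\nu_i.
\end{equation}

\begin{definition}\label{Def.Mu}
Given $\lambda^0\preceq\lambda^1\preceq\cdots$, set
\[
\mu^0_{2i-1}=\mu^0_{2i}=\lambda^0_{2i}\quad(i\geq1),\qquad\mu^{j+1}=\mathsf{R}_{\mu^j,\lambda^{j+1}}\,\lambda^j\quad(j\geq0).
\]
\end{definition}

Here $\mu^0$ is the only pinned partition with $\mu^0\preceq\lambda^0$, and $|\lambda^0|-|\mu^0|=\alt(\lambda^0)$. If $\mu^j\preceq\lambda^j$, then $\mu^{j+1}$ is well defined and $\mu^j\preceq\mu^{j+1}\preceq\lambda^{j+1}$. By induction these relations hold for all $j$.

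\begin{lemma}\label{Lem.Monotone}
For every $k$, the sum $\sum_{i\leq k}(\lambda_i^j-\mu_i^j)$ is non-increasing in $j$. Moreover, $|\lambda^j|-|\mu^j|=\alt(\lambda^0)$ for all $j$.
\end{lemma}
\begin{proof}
Sum \eqref{Eq.BK} over $i\leq k$. The first minimum equals $\zeta_1$. For $i<k$, the $i$-th maximum and the $(i+1)$-st minimum add up to $\eta_i+\zeta_{i+1}$. The last maximum equals $\eta_k+(\zeta_{k+1}-\eta_k)^+$. Taking $(\eta,\nu,\zeta)=(\mu^j,\lambda^j,\lambda^{j+1})$ and rearranging, we get
\[
\sum_{i\leq k}\big(\lambda_i^{j+1}-\mu_i^{j+1}\big)=\sum_{i\leq k}\big(\lambda_i^{j}-\mu_i^{j}\big)-\big(\lambda_{k+1}^{j+1}-\mu_k^j\big)^+.
\]
This gives the first claim. The second follows because the last term vanishes for large $k$.
\end{proof}

\begin{lemma}\label{Lem.Law}
The sequence $(\mu^j)_{j\geq0}$ has the law of \eqref{Eq.Lambda} with boundary parameter $0$. If $c>0$, then for each $j$ there is a function $A_j\geq 0$ such that
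\begin{equation}\label{Eq.Pair}
\PP(\mu^j=\mu,\ \lambda^j=\lambda)=A_j(\mu)\,{\bf1}\{\mu\preceq\lambda\}\,(cq)^{|\lambda|}\Delta(\lambda)\qquad\text{whenever }\lambda_{N+1}=0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $M\geq 0$, and let $\Omega$ be the set of interlacing chains of $M+2$ partitions whose first term is pinned. Prepending $\mu^0$ is a bijection from the chains $\lambda^0\preceq\cdots\preceq\lambda^M$ onto $\Omega$. Reflecting an interior term between its two neighbors is a bijection of $\Omega$. Doing this to each interior term in turn, from left to right, maps
\[
(\mu^0,\lambda^0,\dots,\lambda^{M-1},\lambda^M)\quad\text{to}\quad(\mu^0,\mu^1,\dots,\mu^M,\lambda^M).
\]
By Lemma \ref{Lem.Monotone}, $\alt(\lambda^0)=|\lambda^M|-|\mu^M|$ and $|\lambda^M|-|\lambda^0|=|\mu^M|-|\mu^0|$. So by \eqref{Eq.Schur}, the mass function of the new chain on $\Omega$ is
\[
Z^{-1}\,q^{|\mu^M|-|\mu^0|}\,c^{|\lambda^M|-|\mu^M|}\,s_{\lambda^M}(\mathbf{q}).
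\]
Summing over $\lambda^M$ with \eqref{Eq.Pieri} gives \eqref{Eq.Schur} with $c=0$. Summing instead over $\mu^0,\dots,\mu^{M-1}$ and using \eqref{Eq.Weyl} gives \eqref{Eq.Pair} with $j=M$.
\end{proof}

\section{Convergence to Brownian motion}\label{Section3}
We now prove Theorem \ref{Thm.Brownian}, along with an upper bound on $\mu_1^j$ that is used again in Section \ref{Section4}.

\subsection{An exponential moment}\label{Section3.1}

\begin{lemma}\label{Lem.Moment}
Let $r\in(q,1)$, and suppose that either $c=0$ or $c\in(r^{-1},q^{-1})$. Let $u>1$ satisfy $qu<1$ and $qcu<1$. For $j\in\mathbb{Z}_{\geq0}$ put
\[
F(z)=\frac{(1-q/z)^N}{(1-qz)^{N+j}},\qquad g(z)=\frac1{(u-1)z}\cdot\frac{1-uz^2}{1-z^2}\cdot\frac{1-cz}{1-cuz}.
\]
Then
\begin{equation}\label{Eq.Moment}
\EE\sum_{i\geq1}u^{\lambda_i^j-i}=\frac1{2\pi\im}\oint_{|z|=r}g(z)\frac{F(uz)}{F(z)}\,dz+\frac{1-uz_0^2}{u(1-z_0^2)}\cdot\frac{F(uz_0)}{F(z_0)},
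\end{equation}
where $z_0=1/(cu)$, and the last term is omitted if $c=0$.
\end{lemma}
\begin{proof}
Let $\tau(\lambda)$ be the sum of $c^{\alt(\lambda^0)}q^{|\lambda|-|\lambda^0|}$ over all chains $\lambda^0\preceq\cdots\preceq\lambda^j=\lambda$. By \eqref{Eq.Pieri} and \eqref{Eq.Littlewood},
\[
\Pi(x):=\sum_\lambda\tau(\lambda)s_\lambda(x)=\prod_a\frac1{(1-cx_a)(1-qx_a)^j}\prod_{a<b}\frac1{1-x_ax_b},
\]
and by \eqref{Eq.Schur} we have $\PP(\lambda^j=\lambda)=\tau(\lambda)s_\lambda(\mathbf{q})/\Pi(\mathbf{q})$.

Take distinct $x_1,\dots,x_N\in(0,q)$, and let $S_a$ be the operator that replaces $x_a$ by $ux_a$. The operator $\sum_aS_a$ multiplies every monomial of $\det[x_a^{\ell_i}]$ by $\sum_{i\leq N}u^{\ell_i}$. Therefore
\begin{equation}\label{Eq.Operator}
\sum_\lambda\frac{\tau(\lambda)s_\lambda(x)}{\Pi(x)}\sum_{i=1}^Nu^{\ell_i}=\sum_{a=1}^N\frac{S_a(V\Pi)(x)}{(V\Pi)(x)}.
\end{equation}
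By the product formulas for $V$ and $\Pi$, the $a$-th term on the right is the residue at $z=x_a$ of $g(z)\Phi(z)$, where
\[
\Phi(z)=\Big(\frac{1-qz}{1-quz}\Big)^j\prod_{b=1}^N\frac{uz-x_b}{z-x_b}\cdot\frac{1-x_bz}{1-ux_bz}.
\]
The other poles of $g\Phi$ in $|z|\leq r$ are at $0$ and, if $c\neq0$, at $z_0$. Their residues are
\[
\frac1{u-1}=\sum_{i>N}u^{N-i}\qquad\text{and}\qquad-\frac{1-uz_0^2}{u(1-z_0^2)}\,\Phi(z_0).
\]
So the right side of \eqref{Eq.Operator} equals $\frac1{2\pi\im}\oint_{|z|=r}g\Phi\,dz$ minus these residues. Now let each $x_a$ increase to $q$. The series on the left converges by monotone convergence, and $\Phi(z)$ tends to $u^NF(uz)/F(z)$, at $z_0$ and uniformly on the circle. Moving $\sum_{i>N}u^{N-i}$ to the left and dividing by $u^N$ gives \eqref{Eq.Moment}.
\end{proof}

\subsection{One-point estimates}\label{Section3.2}

\begin{lemma}\label{Lem.OnePoint}
Fix $c\in(1,q^{-1})$ and $T\in(0,\bar\kappa)$. Put $M=\lfloor TN\rfloor$ and $v=p(1+p)(\bar\kappa-T)$.
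\begin{enumerate}
\item[(a)] There is $\epsilon=\epsilon(q,c,T)>0$ such that $\PP\big(\mu_1^j\leq H(j)-2\epsilon N\text{ for }0\leq j\leq M\big)\to1$.
\item[(b)] The variables $Y_N=N^{-1/2}(\lambda_1^M-H(M))$ converge weakly to a centered Gaussian variable of variance $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first bound the integral in \eqref{Eq.Moment}, which gives (a). The residue then gives (b).

\step{1} We have $zF'(z)/F(z)=N\phi_{j/N}(z)$, where
\[
\phi_t(z)=\frac q{z-q}+(1+t)\frac{qz}{1-qz}.
\]
Since $p(1+p)=qc/(c-q)^2$, Definition \ref{Def.Top} gives
\begin{equation}\label{Eq.Phi}
N\phi_{j/N}(1/c)=H(j),\qquad c^{-1}\phi_T'(1/c)=-\frac{qc}{(1-qc)^2}+(1+T)\frac{qc}{(c-q)^2}=-v<0.
\end{equation}
We can thus fix $r\in(1/c,1)$ with $3\epsilon:=\phi_T(1/c)-\phi_T(r)>0$. The difference $\phi_t(1/c)-\phi_t(r)$ decreases in $t$, so $N\phi_{j/N}(r)\leq H(j)-3\epsilon N$ for all $j\leq M$.

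Fix $\theta>0$, let $u=e^{\theta/\sqrt N}$, and take $N$ large. The Laurent coefficients of $\phi_t$ in the annulus $q<|z|<q^{-1}$ are non-negative, so $|\phi_t(z)|\leq\phi_t(|z|)$ there. Hence, uniformly in $|z|=r$ and $j\leq M$,
\[
\Big|\frac{F(uz)}{F(z)}\Big|\leq\exp\Big(N\int_0^{\log u}\phi_{j/N}(re^s)\,ds\Big)=O\big(u^{H(j)-3\epsilon N}\big).
\]
On this circle $g=O(\sqrt N)$, whether the boundary parameter is $c$ or $0$. In both cases the integral in \eqref{Eq.Moment} is therefore $O(\sqrt N\,u^{H(j)-3\epsilon N})$. By Lemma \ref{Lem.Law}, the case of parameter $0$ reads
\begin{equation}\label{Eq.MuMoment}
\EE\sum_{i\geq1}u^{\mu_i^j-i}=O\big(\sqrt N\,u^{H(j)-3\epsilon N}\big).
\end{equation}
With $\theta=1$, Markov's inequality and a union bound show that the event in (a) fails with probability $O(N^{3/2}e^{-\epsilon\sqrt N})$.

\step{2} Take $j=M$ in \eqref{Eq.Moment} and divide by $u^{H(M)}$. The integral contributes $o(1)$ by Step 1. So do the terms with $i\geq2$ on the left, by \eqref{Eq.MuMoment} and $\lambda^M_{i}\leq\mu^M_{i-1}$. As $u\to1$, we obtain from \eqref{Eq.Phi} that for every $\theta>0$
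\[
\EE e^{\theta Y_N}=(1+o(1))\exp\Big(N\int_0^{\theta/\sqrt N}\big[\phi_{M/N}(e^{-s}/c)-\phi_{M/N}(1/c)\big]ds\Big)+o(1)\longrightarrow e^{v\theta^2/2}.
\]
Thus $e^{Y_N}$ is tight in $[0,\infty)$, and by uniform integrability every subsequential limit $X$ satisfies $\EE X^\theta=e^{v\theta^2/2}$ for $\theta>0$. Letting $\theta\downarrow0$ shows that $X>0$ almost surely. The identity extends analytically to $\operatorname{Re}\theta>0$, and by continuity to imaginary $\theta$. So $\log X$ is centered Gaussian with variance $v$, which proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Brownian}}\label{Section3.3}
Fix $T\in(0,\bar\kappa)$ and put $M=\lfloor TN\rfloor$. Let $\mathcal{F}$ be the $\sigma$-algebra generated by $\lambda^M$ and by the $\lambda_i^j$ with $i\geq2$ and $j\leq M$. As a function of $\lambda_1^0,\dots,\lambda_1^{M-1}$, the weight \eqref{Eq.Schur} is proportional to
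\[
\prod_{j=0}^{M-1}(q/c)^{\lambda_1^{j+1}-\lambda_1^j}\,{\bf1}\{\lambda_1^{j+1}\geq\lambda_1^j\geq\lambda_2^{j+1}\}.
\]
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ $\Geom(q/c)$ variables, independent of the LPP weights. They have mean $p$ and variance $p(1+p)$. Set
\[
Q(j)=\lambda_1^M-\sum_{m=j+1}^M\xi_m,\qquad E=\{Q(j)\geq\lambda_2^{j+1}\text{ for }0\leq j<M\}.
\]
Given $\mathcal{F}$, the path $(\lambda_1^j)_{j\leq M}$ has the law of $Q$ conditioned on $E$. The unconditional laws of the two paths are therefore within $\PP(E^c)$ in total variation.

By Lemma \ref{Lem.OnePoint}(b) and Donsker's theorem, the linear interpolation of $Q$ satisfies
\[
[p(1+p)N]^{-1/2}\big(Q(tN)-H(tN)\big)\Rightarrow B_{\bar\kappa-T}+B'_{T-t}\quad\text{in }C([0,T)),
\]
where $B'$ is a Brownian motion independent of $B$. This limit has the law of $t\mapsto B_{\bar\kappa-t}$. For the same reasons $N^{-1/2}\max_{j\leq M}|Q(j)-H(j)|$ is tight. On the event in Lemma \ref{Lem.OnePoint}(a) we have $\lambda_2^{j+1}\leq\mu_1^{j+1}\leq H(j)+p-2\epsilon N$ for all $j<M$, and so $\PP(E)\to1$. The convergence thus passes from $Q$ to $\lambda_1$. Since this holds for each $T<\bar\kappa$, the proof is complete. \qed

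\section{Convergence to the pinned Airy line ensemble}\label{Section4}
It remains to prove the two bounds in Theorem \ref{Thm.Coupling} for the partitions of Definition \ref{Def.Mu}, and to deduce Theorem \ref{Thm.Airy}.

\subsection{Gap estimates}\label{Section4.1}
Both bounds use the same move. Let $a<b\leq N$, and let $\tilde\lambda$ be obtained from $\lambda$ by moving $m$ boxes from row $a$ to row $b$, so that $\tilde\ell_a=\ell_a-m$ and $\tilde\ell_b=\ell_b+m$. For fixed $a,b,m$ the move is injective and preserves $|\lambda|$. For every $l\neq a,b$ it satisfies
\begin{equation}\label{Eq.Move}
(\tilde\ell_a-\ell_l)(\tilde\ell_b-\ell_l)=(\ell_a-\ell_l)(\ell_b-\ell_l)+m(\ell_a-\ell_b-m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm.Coupling}(a)]
By Lemma \ref{Lem.Monotone}, the supremum is attained at $j=0$, where the sum equals $\sum_{i\leq k}(\lambda^0_{2i-1}-\lambda^0_{2i})$. So we fix $i\leq k$, put $D=\lambda^0_{2i-1}-\lambda^0_{2i}$, and show that $\EE D\leq2/(1-c)$.

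By \eqref{Eq.Weyl} and \eqref{Eq.Schur}, $\PP(\lambda^0=\lambda)$ is proportional to $c^{\alt(\lambda)}q^{|\lambda|}\Delta(\lambda)$ on partitions with $\lambda_{N+1}=0$. Suppose that $\lambda_{2i-1}-\lambda_{2i}=n+2$ with $n\geq0$, and move one box from row $2i-1$ to row $2i$. The result is a partition in which this gap is $n$, and $\alt$ has dropped by $2$. The factor $\ell_{2i-1}-\ell_{2i}$ of $\Delta$ changes from $n+3$ to $n+1$. The other factors that change can be grouped into the products in \eqref{Eq.Move}. These are positive, because the two rows are adjacent, and they increase. Summing over $\lambda$ gives
\[
(n+1)\,\PP(D=n+2)\leq c^2(n+3)\,\PP(D=n).
\]
Summing over $n\geq0$, we find $\EE D-1\leq c^2(\EE D+3)$. The mean is finite, since $D$ is at most the total weight of the $N\times N$ square. Hence
\[
\EE D\leq\frac{1+3c^2}{1-c^2}\leq\frac2{1-c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Coupling}(b)]
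Take $\epsilon$ from Lemma \ref{Lem.OnePoint}, and put
\[
K=h+pT+2,\qquad m=\lceil6K^2\epsilon^{-1}\log N\rceil,\qquad b=i+1.
\]
Assume that $N>b$ and $\epsilon N\geq4m$. By Theorem \ref{Thm.Brownian} and Lemma \ref{Lem.OnePoint}(a), with probability tending to one every pair $(\mu,\lambda)=(\mu^j,\lambda^j)$ with $j\leq TN$ satisfies
\begin{equation}\label{Eq.Separated}
\mu_1+\epsilon N\leq\lambda_1\leq(K-1)N.
\end{equation}
Let $\mathcal{B}$ be the set of pairs $\mu\preceq\lambda$ with $\lambda_{N+1}=0$ that satisfy \eqref{Eq.Separated} and $\mu_{b-1}-\lambda_b\geq2m$. By a union bound, it is enough to show that for all large $N$ and all $j$
\begin{equation}\label{Eq.Bad}
\PP\big((\mu^j,\lambda^j)\in\mathcal{B}\big)\leq4^bN^{-2}.
\end{equation}

Given $(\mu,\lambda)\in\mathcal{B}$, move $m$ boxes from row $1$ to row $b$. We have $\tilde\lambda_1\geq\mu_1$ and $\tilde\lambda_b\leq\mu_{b-1}$, so $\tilde\lambda$ is a partition and $\mu\preceq\tilde\lambda$. We compare the factors of $\Delta(\tilde\lambda)$ and $\Delta(\lambda)$.

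For $1<l\leq b$, the factor $\ell_1-\ell_l$ is at least $\lambda_1-\mu_1\geq4m$, and it drops by at most $2m$. For $1<l<b$, the factor $\ell_l-\ell_b$ is at least $\mu_{b-1}-\lambda_b\geq2m$, and it drops by $m$. Each of these $2b-3$ factors keeps at least half of its value.

For $b<l\leq N$, the product $(\ell_1-\ell_l)(\ell_b-\ell_l)$ is at most $K^2N^2$. By \eqref{Eq.Move} it grows by at least $m\epsilon N/2$. No other factor changes, so for large $N$
\[
\frac{\Delta(\tilde\lambda)}{\Delta(\lambda)}\geq4^{-b}\Big(1+\frac{m\epsilon}{2K^2N}\Big)^{N-b}\geq4^{-b}\Big(1+\frac{3\log N}N\Big)^{N-b}\geq4^{-b}N^2.
\]
By \eqref{Eq.Pair}, the probability of $(\mu,\lambda)$ is at most $4^bN^{-2}$ times that of $(\mu,\tilde\lambda)$. The move is injective, so summing over $\mathcal{B}$ gives \eqref{Eq.Bad}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Airy}(a)}\label{Section4.2}
The topology of $C(\mathbb{N}\times[0,\infty))$ comes from the complete, separable and bounded metric
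\[
\mathsf{d}(\varphi,\psi)=\sum_{k\geq1}2^{-k}\min\Big(1,\max_{i\leq2k,\ t\leq k}|\varphi_i(t)-\psi_i(t)|\Big).
\]
For line ensembles $X$ and $Y$, let $\rho(X,Y)$ be the infimum of $\EE\,\mathsf{d}(X,Y)$ over all couplings. This Wasserstein distance is a complete metric on laws, and it metrizes weak convergence \cite[Theorems 6.9 and 6.18]{Vil09}.

The summands in Theorem \ref{Thm.Coupling}(a) are non-negative, and bounds at integer times persist under linear interpolation. Since $\sum_k2k\,2^{-k}=4$, we get for all $N$ and all $c\in[0,1)$ that
\begin{equation}\label{Eq.Distance}
\rho\big(\cL^{N,c},\cL^{N,0}\big)\leq\frac4{\sigma(1-c)N^{1/3}}+2^{-\lfloor N/2\rfloor}.
\end{equation}
Fix $\varpi>0$ and apply this with $c=1-\varpi\alpha_qN^{-1/3}$. By Proposition \ref{Prop.Construction}(i),
\begin{equation}\label{Eq.Exchange}
\limsup_{N\to\infty}\rho\big(\cL^{N,0},\cP^\varpi\big)\leq\frac4{\sigma\alpha_q\varpi}.
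\end{equation}
Since $\varpi$ can be taken arbitrarily large, the laws of $\cL^{N,0}$ form a Cauchy sequence. Let $\cL$ have the limiting law. Then \eqref{Eq.Exchange} shows that $\cP^\varpi\Rightarrow\cL$ as $\varpi\to\infty$, so $\cL$ has the law of $\cP^\infty$ by Proposition \ref{Prop.Construction}(ii). This settles the case $c=0$. For fixed $c\in(0,1)$ the right side of \eqref{Eq.Distance} tends to zero, so $\cL^{N,c}$ has the same limit. \qed

\begin{remark}\label{Rem.Rate}
The convergence of $\hsa$ as $\varpi\to\infty$ was derived above rather than assumed. The argument thus reproves \cite[Theorem 1.13]{DSY26}, with the rate $\rho(\cP^\varpi,\cP^\infty)\leq4/(\sigma\alpha_q\varpi)$.
\end{remark}

\subsection{Proof of Theorem \ref{Thm.Airy}(b)}\label{Section4.3}
Let $\mathcal{M}^N$ be obtained from $(\mu^j)$ by the scaling in Definition \ref{Def.Scaling}. It has the law of $\cL^{N,0}$, so $\mathcal{M}^N\Rightarrow\cP^\infty$ by part (a). Fix $i,k\in\mathbb{N}$ and $T\in(0,\bar\kappa)$. For large $N$ we have $\lceil kN^{2/3}\rceil\leq TN$. So by Theorem \ref{Thm.Coupling}(b), with probability tending to one,
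\[
0\leq\mathcal{M}^N_i(t)-\cL^{N,c}_{i+1}(t)\leq C\sigma^{-1}N^{-1/3}\log N\qquad\text{for all }t\in[0,k].
\]
Hence $\mathsf{d}\big(\mathcal{M}^N,\{\cL^{N,c}_{i+1}\}_{i\geq1}\big)\to0$ in probability, and $\{\cL^{N,c}_{i+1}\}_{i\geq1}\Rightarrow\cP^\infty$. \qed

\end{document}
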